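\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Volume of hypersurface singularities]{Volume of hypersurface singularities of given multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results, one local and one global. The local result bounds the volume, that is, the growth rate of the plurigenera, of an $n$-dimensional isolated hypersurface singularity of multiplicity $m$. The bound is $(1-1/m)^{n-1}(\mu+\mu')$, where $\mu$ and $\mu'$ are the Milnor numbers of the singularity and of a general hyperplane section. The constant is optimal for all $n\ge 2$ and $m\ge 2$. The global result is a consequence: a hypersurface in $\bP^{n+1}$ with isolated singularities of multiplicity at most $m$ is of general type if its degree is at least $1+mn(n+1)/(n-1)$.
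\end{abstract}

\maketitle

\section{Introduction}

This article contains a local result and a global one. The local result, Theorem \ref{thmLocal}, compares two invariants of an isolated hypersurface singularity $(X,0)\subset(\bC^{n+1},0)$. One is the Milnor number $\mu$. The other is the volume $\vol_\gamma(X)$, which measures how many conditions the singularity imposes on pluricanonical forms. We show that
$$\vol_\gamma(X)\le\Big(1-\frac1m\Big)^{n-1}(\mu+\mu'),$$
where $m$ is the multiplicity and $\mu'$ is the Milnor number of a general hyperplane section. For given $n$ and $m$, the constant $(1-1/m)^{n-1}$ is exactly the upper limit of $\vol_\gamma/\mu$ as $\mu$ grows. The same holds for the volume of Wahl \cite{Wa} and Boucksom--de Fernex--Favre \cite{BFF}, see Corollary \ref{corLimit}.

\medskip

The problem of bounding the genera of a singularity by its Milnor number goes back to Durfee \cite{Du}, who conjectured that $6p_g\le\mu$ for surfaces. See \cite{KN}, \cite{En} for results and further references, and \cite{GY} for Yau's refinement in higher dimensions. In that refinement the multiplicity affects an additive term, but not the coefficient of $\mu$. That the coefficient itself should improve when the multiplicity is fixed is indicated by two older results. Tomari \cite{To} proved that $8p_g<\mu$ for double points of surfaces. Orevkov and Zaidenberg (\cite{OZ}, Section 11) bounded the local log canonical self-intersection of an irreducible plane curve singularity by $(1-1/m)\mu$. To our knowledge, the optimal coefficient for the volume in arbitrary dimension and multiplicity had not been determined. Our statement concerns the growth of the plurigenera. We make no claim here about the optimal coefficient for $p_g$ or for any other single plurigenus.

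\medskip

The global result, Theorem \ref{thmGlobal}, is a lower bound for the canonical volume of a projective hypersurface with isolated singularities. It depends only on the dimension, the degree, and the largest multiplicity. The singularities may be far from log canonical, and their number is not restricted. It follows that the hypersurface is of general type once the degree is about $(n+2)m$. We do not claim that this degree bound is optimal.

\medskip

The proof of the local result uses a general projection $X\ra\bC^n$, which has degree $m$, and the Hodge index theorem on a surface of pairs of points with the same image. The use of the Hodge index theorem on a fiber product of coverings is familiar from Kulikov's work on Chisini's conjecture \cite{Ku}. The matrix of divided differences used to study the pairs is standard in the theory of double point schemes, see \cite{Mo}.

\medskip

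Section 2 collects what we need about plurigenera, mixed multiplicities, and intersection numbers on normal surfaces. In section 3 we construct the surface of pairs and derive from it an inequality along a polar curve. In section 4 this is combined with Teissier's inequalities to prove Theorem \ref{thmLocal}. Section 5 treats projective hypersurfaces. The examples showing that the constant is optimal are in section 6.

\section{Notation and Review}

\noindent{\bf Notation.} We work over $\bC$. Let $f:(\bC^{n+1},0)\ra(\bC,0)$ have an isolated critical point, with $n\ge2$, and let $m\ge2$ be its multiplicity. By finite determinacy we can take $f$ to be a polynomial. Let $X=\{f=0\}$. It is normal near $0$, and we shrink it around $0$ whenever convenient. Let $(\cO,\fm)$ be its local ring at $0$, and let $\fj\subset\cO$ be the ideal generated by the partial derivatives of $f$. The Milnor numbers of $f$ and of its restriction to a general hyperplane are $\mu$ and $\mu'$.

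Linear coordinates on $\bC^{n+1}$ are written $(t,y,z)$, with $t=(t_1,\ldots,t_{n-1})$. Put $dt=dt_1\wedge\ldots\wedge dt_{n-1}$. The dualizing sheaf $\omega_X$ is generated by
\begin{equation}\label{eqOmega}
\omega=\frac{dt\wedge dy}{f_z}=-\frac{dt\wedge dz}{f_y}.
\end{equation}

\medskip
\noindent{\bf Plurigenera and volumes.} See \cite{Is}, \cite{Fg} for more on this subject. Let $\pi:Y\ra X$ be a resolution which is an isomorphism over $X-\{0\}$ and such that $F=\pi^{-1}(0)_{red}$ is a simple normal crossings divisor. The plurigenera of Kn\"oller and of Watanabe are
$$\gamma_k=\dim\ \omega_X^{k}/\pi_*\omega_Y^{k},\qquad
\delta_k=\dim\ \omega_X^{k}/\pi_*\big(\omega_Y^{k}((k-1)F)\big).$$
They do not depend on $Y$, and $\gamma_1=\delta_1=p_g$. The corresponding {\it volumes} are
$$\vol_\gamma(X)=\limsup_{k\ra\infty}\frac{n!\,\gamma_k}{k^n},\qquad
\vol_\delta(X)=\limsup_{k\ra\infty}\frac{n!\,\delta_k}{k^n}.$$
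Clearly $\vol_\delta(X)\le\vol_\gamma(X)$. Since $X$ is Gorenstein, $\vol_\delta(X)$ is the volume of \cite{BFF}. For $n=2$ it is the characteristic number of \cite{Wa}.

Running the minimal model program for $Y$ over $X$ and applying the base point free theorem gives:

\begin{thm}\label{thmMMP}(\cite{BCHM}, Theorem 1.2; \cite{KM}, Theorem 3.24.)
There is a projective birational morphism $\phi:X'\ra X$, an isomorphism over $X-\{0\}$, such that $X'$ has terminal singularities and $K_{X'}$ is semiample over $X$.
\end{thm}

The singular locus of $X'$ has codimension at least $3$ (\cite{KM}, Corollary 5.18). Let $-P$ be the divisor of $\omega$ on $X'$. Then $P$ is an integral Weil divisor supported in $\phi^{-1}(0)$. It is effective by the negativity lemma (\cite{KM}, Lemma 3.39). Fix $r>0$ such that $rP$ is Cartier and $\cO_{X'}(-rP)$ is generated over $X$, and put
$$\fa=\big(\phi_*\cO_{X'}(-rP)\big)_0\subset\cO,\qquad\text{so that }\ \fa\cdot\cO_{X'}=\cO_{X'}(-rP).$$

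\begin{lem}\label{lemVol}
If $P=0$, then $\vol_\gamma(X)=0$. Otherwise $\fa$ is $\fm$-primary and $\vol_\gamma(X)=e(\fa)/r^n$, where $e(\fa)$ is the Samuel multiplicity. Moreover, every $h\in\fj-\{0\}$ satisfies $\dv(h)\ge P$ on $X'$. In particular, $\fj^r\subset\fa$.
\end{lem}
\begin{proof}
Since $X'$ is terminal, $\gamma_k$ is the colength of $\phi_*\cO_{X'}(-kP)$. Thus $\gamma_k$ is nondecreasing in $k$, and $\gamma_{kr}$ is the colength of the integral closure of $\fa^k$. This gives the statements about the volume. By (\ref{eqOmega}), the forms in $\fj\cdot\omega$ are restrictions of holomorphic $n$-forms on $\bC^{n+1}$. Hence they have no poles on $X'$.
\end{proof}

\medskip
\noindent{\bf Mixed multiplicities.} Let $\fb_1,\fb_2\subset\cO$ be $\fm$-primary ideals, each with a fixed finite set of generators. By a general element of such an ideal we mean a general $\bC$-linear combination of the generators. Since $\cO$ is Cohen-Macaulay, the mixed multiplicity $e(\fb_1^{[n-i]},\fb_2^{[i]})$ is the colength of the ideal generated by $n-i$ general elements of $\fb_1$ and $i$ general elements of $\fb_2$ (\cite{Te1}, I.2). Mixed multiplicities are additive for products in each argument, and they do not decrease when an ideal is replaced by a smaller one.

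\begin{thm}\label{thmTeissier}
(a) (\cite{Te2}, \cite{RS}.) The numbers $e_i=e(\fb_1^{[n-i]},\fb_2^{[i]})$ satisfy $e_i^2\le e_{i-1}e_{i+1}$ for $1\le i\le n-1$.

(b) (\cite{Te1}, II.1.) $e(\fj)=\mu+\mu'$.

(c) (\cite{Te1}, \cite{Te2}.) $(\mu')^{n+1}\le\mu^{n}$.
\end{thm}

\medskip
\noindent{\bf Intersection numbers on normal surfaces.} Let $W$ be a normal surface, not necessarily connected, which is proper and generically finite over a surface germ. Call a divisor on $W$ {\it exceptional} if it is supported over the closed point. Mumford \cite{Mu} defined a rational intersection number of two Weil divisors on $W$, one of which is exceptional; see also \cite{Fu}, Examples 7.1.16 and 8.3.11. It agrees with the usual one when a divisor is Cartier. It vanishes when a divisor is principal and the other is exceptional. It is negative definite on exceptional divisors, which is the local form of the Hodge index theorem. For divisors without common components it is a sum of local intersection numbers $(\ \cdot\ )_\xi$, and these are nonnegative for effective divisors.

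\section{Pairs of points in a general projection}

In this section we assume that $P\ne0$. We cut $X'$ down to a smooth surface, and bound from below the order of $f_y$ along the curve $\{f_z=0\}$ on that surface.

\medskip
\noindent{\bf The projection.} Choose general linear coordinates $(t,y,z)$. By Weierstrass preparation, $f$ is a unit times a distinguished polynomial $\wti f$ of degree $m$ in $z$. So $(t,y):(X,0)\ra(\bC^n,0)$ is finite of degree $m$. Let $\Delta\subset X$ be the inverse image of its discriminant.

Let $E\subset\phi^{-1}(0)$ be a prime divisor of $X'$. The restriction of $\ord_E$ to $\bC(t,y)$ is a divisorial valuation centered at the origin. Hence it equals $\nu\cdot\ord_N$, where $\nu\ge1$ and $N$ is a prime divisor on a smooth model $B\ra\bC^n$ which is an isomorphism away from the origin (\cite{KM}, Lemma 2.45). The rational map $X'\dashrightarrow B$ induces a dominant map $E\dashrightarrow N$, which is generically \'etale. Therefore there is a dense open set $E^\circ\subset E$ such that, near each point of $E^\circ$, the map $X'\dashrightarrow B$ is a morphism given in suitable analytic coordinates by
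\begin{equation}\label{eqNormalForm}
(h,s_1,\ldots,s_{n-1})\longmapsto(h^\nu,s_1,\ldots,s_{n-1}).
\end{equation}
Here $E$ and $N$ are defined by the first coordinates.

\medskip
\noindent{\bf The surface.} After fixing the coordinates, choose general elements $b_1,\ldots,b_{n-2}$ of $\fa$, and let $S\subset X$ be their zero locus. Regarded as sections of the generated line bundle $\cO_{X'}(-rP)$, they have a zero locus $S'\subset X'$. For $n=2$ this means $S=X$ and $S'=X'$. By Bertini's theorem:

\smallskip
(i) $S'$ is a smooth surface contained in the smooth locus of $X'$;

(ii) $S'\cap\phi^{-1}(0)$ has dimension at most one, and every irreducible curve in it lies in a prime divisor $E\subset\phi^{-1}(0)$ and meets $E^\circ$;

(iii) no component of $S$ lies in $\Delta$.

\smallskip
\noindent Thus $S'\ra S$ is a resolution of a surface germ. We write $P$ also for the restriction of $P$ to $S'$. On $S'$ write
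\begin{equation}\label{eqPolar}
\dv(f_z)=\Gamma+J,
\end{equation}
where $J$ is exceptional and $\Gamma$ has no exceptional component. By Lemma \ref{lemVol}, $J\ge P$. For a function $h$, let $\ord_\Gamma h$ be the sum of the orders of $h$ on the normalized branches of $\Gamma$ at the points over $0$, each branch counted with its multiplicity in $\Gamma$. Put
$$e_i=e(\fa^{[n-i]},\fj^{[i]}).$$

\begin{lem}\label{lemNumbers}
$\Gamma\cdot P=e_1/r$ and $\ord_\Gamma f_y=e_2$.
\end{lem}
\begin{proof}
The coordinates being general, $f_z$ and $f_y$ are general elements of $\fj$. The ring $\cO/(b_1,\ldots,b_{n-2},f_z)$ is Cohen-Macaulay of dimension one, so a parameter $h$ has colength $\ord_\Gamma h$ in it. Taking $h=f_y$ gives the second formula. For the first, let $h$ be one more general element of $\fa$. It is a local equation of $rP$ at each of the finitely many points of $\Gamma$ over $0$.
\end{proof}

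\medskip
\noindent{\bf The surface of pairs.} Let $W_0\subset S\times\bC$ be defined by
$$\frac{\wti f(t,y,z')-\wti f(t,y,z)}{z'-z}=0,$$
where $(t,y,z)\in S$ and $z'$ is the coordinate on $\bC$. This equation is monic of degree $m-1$ in $z'$. So $W_0\ra S$ is finite and flat of degree $m-1$, and it is generically \'etale by (iii). A point of $W_0$ is a pair of points $(t,y,z)$, $(t,y,z')$ of $X$. If one of the two is the origin, then so is the other. Hence $W_0-\{0\}$ embeds in $S'\times X'$. Let $W$ be the normalization of its closure, with projections
$$q:W\ra S',\qquad q':W\ra X'.$$
The map $(q,q')$ is finite, and $q$ is proper of degree $m-1$. It is important that we do not resolve $W$. On $W$ write
\begin{equation}\label{eqPairs}
\dv(z-z')=R+\Theta,
\end{equation}
where $\Theta$ is exceptional and $R$ has no exceptional component. The norm of $z-z'$ under $q$ is $\wti f_z$, which on $X$ is a unit times $f_z$. Comparing (\ref{eqPolar}) and (\ref{eqPairs}), we obtain
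\begin{equation}\label{eqPush}
q_*R=\Gamma,\qquad q_*\Theta=J.
\end{equation}

The multiplicity enters only through the next lemma.

\begin{lem}\label{lemHodge}
$R\cdot\Theta\ge\dfrac{\Gamma\cdot J}{m-1}$.
\end{lem}
\begin{proof}
By the projection formula and (\ref{eqPush}), $\Theta\cdot q^*J=J^2$ and $(q^*J)^2=(m-1)J^2$. Negative definiteness gives
$$0\ge\Big(\Theta-\frac{q^*J}{m-1}\Big)^2=\Theta^2-\frac{J^2}{m-1}.$$
Since $R+\Theta$ and $\Gamma+J$ are principal, $R\cdot\Theta=-\Theta^2$ and $\Gamma\cdot J=-J^2$.
\end{proof}

\medskip
\noindent{\bf Divided differences.} We now bound $R\cdot\Theta$ from above. Let $\xi\in W$ be a point of $R$ lying over $0$. On $R$ we have $z=z'$, so $q=q'$ on $R$ away from the exceptional locus, and hence on all of $R$. In particular, $q(\xi)=q'(\xi)$. By (i), this is a smooth point of $X'$. Choose coordinates $u=(u_1,\ldots,u_n)$ on a polydisc in $X'$ around it. Near $\xi$, denote the pull-backs of $u$ by $q$ and $q'$ by $u$ and $u'$.

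Let $\Phi=(t_1,\ldots,t_{n-1},z)$, viewed as a map from the polydisc to $\bC^n$, and let $D\Phi$ be its Jacobian matrix. Define
$$A(u,u')=\int_0^1D\Phi\big(u'+\lambda(u-u')\big)\,d\lambda,\qquad g=\det A.$$
Then $A$ is holomorphic, $A(u,u)=D\Phi(u)$, and $A\cdot(u-u')=\Phi(u)-\Phi(u')$. On $W$ the right side of the last equation is $(0,\ldots,0,z-z')$. By Cramer's rule, near $\xi$ we have
\begin{equation}\label{eqCramer}
g\cdot(u_i-u_i')=\pm M_i\cdot(z-z'),\qquad 1\le i\le n,
\end{equation}
where $M_i$ is the minor of $A$ obtained by deleting the last row and the $i$-th column.

Let $\rho$ be an equation of $P$ in the polydisc. Then $\rho\,\omega$ is a unit times $du_1\wedge\ldots\wedge du_n$. So (\ref{eqOmega}) gives
\begin{equation}\label{eqDiagonal}
g(u,u)=\text{unit}\cdot f_y/\rho.
\end{equation}
By Lemma \ref{lemNumbers}, $f_y$ vanishes identically on no branch of $\Gamma$. Hence $g$ vanishes identically on no branch of $R$.

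\begin{lem}\label{lemDivisible}
Near $\xi$ one has $\dv(g)\ge\Theta$ on $W$.
\end{lem}
\begin{proof}
Let $D$ be a branch at $\xi$ of an exceptional curve of $W$, and let $v$ be the order of vanishing along $D$. We have to show that $v(g)\ge v(z-z')$. Put
$$\iota=\min_i v(u_i-u_i').$$
This is finite because $z-z'$ is not identically zero. By (\ref{eqCramer}), applied to an index attaining the minimum, it suffices to prove that $v(M_i)\ge\iota$ for all $i$. This is clear if $\iota=0$.

Suppose that $\iota>0$, so that $q=q'$ on $D$. Since $(q,q')$ is finite, $q(D)$ is a curve. By (ii), a general point $\eta\in D$ is mapped by $q$ and $q'$ to one and the same point of some $E^\circ$. Use there the coordinates $(h,s)$ of (\ref{eqNormalForm}). The two points of a pair in $W_0-\{0\}$ have the same image in $\bC^n-\{0\}$, and therefore in $B$. So on $W$, near $\eta$,
$$s'=s,\qquad h'=\zeta h,$$
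for a constant $\zeta$ with $\zeta^\nu=1$. The maps $q$ and $q'$ are different, so $\zeta\ne1$. It follows that $\nu\ge2$ and $\iota=v(h)$.

Each $t_j$ vanishes on $N$, so it is divisible by $h^\nu$ on $X'$. As $\nu\ge2$, the derivatives $\partial t_j/\partial u_i$ are divisible by $h$. Thus they have order at least $\iota$ along $D$. The entries in the first $n-1$ rows of $A$ are congruent to these derivatives modulo the ideal $(u_1-u_1',\ldots,u_n-u_n')$. Hence these entries have order at least $\iota$ as well, and $v(M_i)\ge(n-1)\iota\ge\iota$.
\end{proof}

\begin{prop}\label{propPolar}
With notation as above,
\begin{equation}\label{eqKey}
\ord_\Gamma f_y\ \ge\ \Gamma\cdot P+\frac{\Gamma\cdot J}{m-1}.
\end{equation}
Consequently, $r\,e_2\ge\dfrac{m}{m-1}\,e_1$.
\end{prop}
\begin{proof}
Let $C$ be a branch of $R$, and let $\xi$ be its point over $0$. By Lemma \ref{lemDivisible}, $\dv(g)-\Theta$ is effective near $\xi$, and it does not contain $C$. Together with (\ref{eqDiagonal}), this gives
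$$(C\cdot\Theta)_\xi\le(C\cdot\dv(g))_\xi=(C\cdot\dv(q^*f_y))_\xi-(C\cdot q^*P)_\xi.$$
Sum over the branches of $R$, with their multiplicities. Since $q_*R=\Gamma$, we get
$$R\cdot\Theta\le\ord_\Gamma f_y-\Gamma\cdot P.$$
Now (\ref{eqKey}) follows from Lemma \ref{lemHodge}. We have $\Gamma\cdot J\ge\Gamma\cdot P$, because $J-P$ is effective and has no component in common with $\Gamma$. The last assertion then follows from Lemma \ref{lemNumbers}.
\end{proof}

\section{Volume and Milnor number}

Proposition \ref{propPolar} gains one factor $m/(m-1)$ between two consecutive mixed multiplicities. Log-convexity carries this gain to all the later ones.

\begin{lem}\label{lemRatios}
Assume that $P\ne0$, and put $a_i=e_i/r^{n-i}$ for $0\le i\le n$. Then
$$a_0\le a_1,\qquad\text{and}\qquad a_i\le\Big(1-\frac1m\Big)a_{i+1}\ \ \text{ for }1\le i\le n-1.$$
\end{lem}
\begin{proof}
By Lemma \ref{lemVol}, $\fj^r\subset\fa$. Hence $e_0\le e(\fa^{[n-1]},\fj^r)=r\,e_1$, which is the first inequality. Proposition \ref{propPolar} says that $a_2/a_1\ge m/(m-1)$. The $a_i$ are positive, and the ratios $a_{i+1}/a_i$ are nondecreasing by Theorem \ref{thmTeissier}(a).
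\end{proof}

\begin{thm}\label{thmLocal}
Let $(X,0)\subset(\bC^{n+1},0)$ be an isolated hypersurface singularity of dimension $n\ge2$ and multiplicity $m\ge2$. Then
$$\vol_\delta(X)\le\vol_\gamma(X)\le\Big(1-\frac1m\Big)^{n-1}(\mu+\mu').$$
\end{thm}
\begin{proof}
By Lemma \ref{lemVol} we can assume that $P\ne0$, and then $\vol_\gamma(X)=a_0$. By Theorem \ref{thmTeissier}(b), $a_n=\mu+\mu'$. Now apply Lemma \ref{lemRatios}.
\end{proof}

\begin{cor}\label{corLimit}
Fix $n\ge2$ and $m\ge2$. As $X$ runs over the isolated hypersurface singularities of dimension $n$ and multiplicity $m$,
$$\limsup_{\mu\ra\infty}\frac{\vol_\gamma(X)}{\mu}=\limsup_{\mu\ra\infty}\frac{\vol_\delta(X)}{\mu}=\Big(1-\frac1m\Big)^{n-1}.$$
In particular, the constant in Theorem \ref{thmLocal} cannot be lowered for either volume.
\end{cor}
\begin{proof}
By Theorem \ref{thmTeissier}(c), $\mu'/\mu\le\mu^{-1/(n+1)}$. So Theorem \ref{thmLocal} bounds both upper limits from above. The value is approached by the singularities computed in section 6, example (a).
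\end{proof}

\section{Projective hypersurfaces}

For a smooth projective variety $\wti V$ of dimension $n$, the canonical volume is
$$\vol(\wti V)=\limsup_{k\ra\infty}\frac{n!\,h^0(\wti V,\omega_{\wti V}^k)}{k^n}.$$
It is positive exactly when $\wti V$ is of general type.

Let $V\subset\bP^{n+1}$ be a hypersurface of degree $d$ with isolated singularities, $n\ge2$. The following is a weak form of the class formula.

\begin{lem}\label{lemClass}
$\sum_{p\in{\rm Sing}\,V}(\mu_p+\mu_p')\le d(d-1)^n$.
\end{lem}
\begin{proof}
Intersect $V$ with $n$ general polar hypersurfaces, each of degree $d-1$. By Euler's relation, at a singular point $p$ they give $n$ general elements of the Jacobian ideal of $(V,p)$. So $p$ is an isolated point of the intersection, of multiplicity $\mu_p+\mu'_p$ by Theorem \ref{thmTeissier}(b). The polars have no other base points, so the intersection is finite, and B\'ezout's theorem applies.
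\end{proof}

\begin{thm}\label{thmGlobal}
Let $V\subset\bP^{n+1}$, $n\ge2$, be a hypersurface of degree $d>n+2$ whose singularities are isolated and of multiplicity at most $m$, where $m\ge2$. Let $\wti V$ be a resolution of $V$. Then:

(a) $$\vol(\wti V)\ge d(d-n-2)^n-\Big(1-\frac1m\Big)^{n-1}d(d-1)^n;$$

(b) $\wti V$ is of general type if $d\ge 1+\dfrac{n(n+1)}{n-1}\,m$.
\end{thm}
\begin{proof}
(a) The direct image of $\omega_{\wti V}^k$ is a subsheaf of $\omega_V^k=\cO_V(k(d-n-2))$ of colength $\sum_p\gamma_k(V,p)$. Hence
$$\vol(\wti V)\ge d(d-n-2)^n-\sum_p\vol_\gamma(V,p).$$
The constant in Theorem \ref{thmLocal} increases with the multiplicity. So the claim follows from that theorem and Lemma \ref{lemClass}.

(b) By the hypothesis and Bernoulli's inequality,
$$\frac{d-n-2}{d-1}=1-\frac{n+1}{d-1}\ge1-\frac{n-1}{nm}>\Big(1-\frac1m\Big)^{(n-1)/n}.$$
Thus the bound in (a) is positive.
\end{proof}

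\section{Examples}

\noindent (a) Let $l\ge2$ be an integer, and consider
$$f=z^m+x_1^{ml}+\ldots+x_n^{ml}.$$
The multiplicity is $m$, and
$$\mu=(m-1)(ml-1)^n,\qquad\mu'=(m-1)(ml-1)^{n-1}.$$
Let $X'$ be the weighted blow-up of $X$, with weight $1$ for the $x_i$ and weight $l$ for $z$. It is covered by $n$ charts of the form
$$x_1=h,\quad x_i=hs_i\ \ (i\ge2),\quad z=h^lw,\qquad w^m+1+s_2^{ml}+\ldots+s_n^{ml}=0.$$
So $X'$ is smooth. The exceptional divisor $E=\{h=0\}$ is a smooth cyclic cover of $\bP^{n-1}$ of degree $m$, and $\cO_E(-E)$ is the pull-back of $\cO(1)$. Hence $\phi_*\cO_{X'}(-kE)$ has colength $mk^n/n!+O(k^{n-1})$. The form $dx_1\wedge\ldots\wedge dx_n/z^{m-1}$ has divisor $-cE$, where
$$c=(m-1)l-n+1.$$
Therefore, when $c\ge1$,
$$\vol_\gamma(X)=m\,c^n,\qquad\vol_\delta(X)=m\,(c-1)^n.$$
As $l\ra\infty$, the quotient of either volume by $\mu$ tends to
$$\frac{m(m-1)^n}{(m-1)m^n}=\Big(1-\frac1m\Big)^{n-1}.$$

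\medskip
\noindent (b) Take $n=2$ in (a), so that $S'=X'$. Then $E^2=-m$ and $P=((m-1)l-1)E$. A general partial derivative of $f$ gives $J=(m-1)lE$, so $\Gamma\cdot E=m(m-1)l$. The right side of (\ref{eqKey}) is
$$m(m-1)l\,\big((m-1)l-1+l\big)=(m-1)\,ml\,(ml-1)=\mu+\mu'.$$
This is also the left side. So (\ref{eqKey}) is an equality for all $m$ and $l$.

\medskip
\noindent (c) For small $n$ and $m$, part (a) of Theorem \ref{thmGlobal} is slightly stronger than part (b). A normal surface in $\bP^3$ whose singular points are arbitrary double points is of general type if $2(d-4)^2>(d-1)^2$ and $d>4$, that is, if $d\ge12$. If triple points are allowed as well, $d\ge18$ suffices. For a threefold in $\bP^4$ with arbitrary isolated double points the condition is $4(d-5)^3>(d-1)^3$, which again means $d\ge12$.

\end{document}
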